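# A short proof of the precise asymptotics of heteroscedastic Huber regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Venkataramanan and Zou found the limiting empirical distribution of the Huber estimator in a heteroscedastic linear model with $n/p\to\delta>1$. Their proof rests on the universality of approximate message passing (AMP) and on a curvature assumption at the AMP iterates. We give a direct proof from the Gaussian min–max comparison and the central limit theorem. It gives the same almost sure convergence for the same i.i.d. designs, and for every fixed entry law it removes the curvature assumption. At the least-squares endpoint the original statement needs a correction, which we identify.

## 1. Introduction

### 1.1 The theorem

Let $n/p\to\delta\in(1,\infty)$. For $a\in(0,\infty]$ the Huber loss is
$$\rho_a(r)=\max_{|u|\le a}\,(ur-u^2/2).$$
Its derivative $\psi_a$ clips its argument to $[-a,a]$. We omit the subscript when $a$ is fixed.

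Let $X$ be an $n\times p$ matrix with rows $x_i$, and let $\beta,\gamma\in\mathbb R^p$. The responses are $x_i^\top\beta/\sqrt n+y_i$, where
$$y_i=\sigma(x_i^\top\gamma/\sqrt n)\,\varepsilon_i .$$
The Huber estimator $\check\beta$ is any minimiser of
$$\mathcal L(\beta')=\sum_{i=1}^n\rho\big(y_i-x_i^\top(\beta'-\beta)/\sqrt n\big).$$
These are the whitened coordinates in which Theorem 1 of [1] is stated. In its notation, $X=\sqrt n\,\tilde X$, $\beta=\Omega_p^{1/2}\beta_0$, $\gamma=\Omega_p^{1/2}\gamma_0$ and $\check\beta=\Omega_p^{1/2}\hat\beta$. Its assumption (S3) on $\Omega_p$ is therefore not needed. The other standing assumptions are as follows, with $G\sim N(0,1)$.

- **(S1)** $\sigma:\mathbb R\to(0,\infty)$ is $C^1$, and for some $\kappa>0$ both $\sigma(cG)$ and $\sigma'(cG)$ lie in $L^{2+\kappa}$ for all $c>0$.
- **(S2)** The $\varepsilon_i$ are i.i.d. copies of a centred $\varepsilon\in L^2$, independent of $X$.
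- **(S4)** The entries $x_{ij}$ are i.i.d. with mean $0$ and variance $1$, and $\limsup\|X\|_{\rm op}/\sqrt n\le C$ almost surely.
- **(S5)** The empirical law of the deterministic pairs $(\beta_j,\gamma_j)$ converges in the Wasserstein distance $W_2$ to the law of a vector $(\bar\beta,\bar\gamma)$ with nonsingular covariance.

If the entry law depends on $n$, we read (S4) as including Lindeberg's condition
$$E\big[x_{11}^2\,1\{|x_{11}|>\eta\sqrt n\}\big]\to0\qquad\text{for all }\eta>0.\tag{L}$$
It is automatic for a fixed law, and follows from the definition of a white-noise matrix [2, Definition 3.1] that [1] cites for (S4).

Put $\alpha=(E\bar\gamma^2/\delta)^{1/2}>0$. Let $Z,G\sim N(0,1)$ and $\varepsilon$ be independent, and let $Y=\sigma(\alpha Z)\varepsilon$. For $b>0$, $\nu\in\mathbb R$ and $\tau\ge0$ write
$$V=Y-\alpha\nu Z-\frac{\tau}{\sqrt\delta}G,\qquad U=\psi\Big(\frac V{1+b}\Big),\qquad U'=\frac{1\{|V|\le a(1+b)\}}{1+b}.$$
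The fixed-point system of [1] is
$$1=\delta b\,EU',\qquad \nu=\delta b\,E[U'\sigma'(\alpha Z)\varepsilon],\qquad \tau^2=\delta^2b^2\,EU^2. \tag{1}$$
To see this, substitute $Z_2=\alpha Z$ and $Z_1^*=Z_1+\nu Z_2+\tau G/\sqrt\delta$ there.

Finally, [1] assumes a restricted secant inequality at its AMP iterates. We state the weaker form in which the point is arbitrary.

- **(S6)** There are $r_0,c>0$ such that almost surely, for all large $n$, some point $\beta^\sharp$ satisfies $\langle\nabla\mathcal L(\beta^\sharp+v)-\nabla\mathcal L(\beta^\sharp),v\rangle\ge c|v|^2$ for all $|v|\le r_0\sqrt p$.

It can be replaced by the following condition, which every fixed entry law satisfies:
$$\liminf_n E|x_{11}|>0. \tag{N}$$

**Theorem.** *Assume (S1), (S2), (S4) and (S5). Then (1) has exactly one solution $(b_*,\nu_*,\tau_*)$. Suppose also that either (S6) or (N) holds and, if $a=\infty$, that*
$$\frac1n\sum_i y_i^2\to EY^2\quad\text{almost surely.}\tag{E}$$
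*Then almost surely, for every choice of minimisers $\check\beta$ and every continuous $\phi:\mathbb R^3\to\mathbb R$ of at most quadratic growth,*
$$\frac1p\sum_{j=1}^p\phi(\check\beta_j-\beta_j-\nu_*\gamma_j,\ \beta_j,\ \gamma_j)\longrightarrow E\,\phi(\tau_*G,\bar\beta,\bar\gamma),$$
*where $G$ is independent of $(\bar\beta,\bar\gamma)$.*

For $a<\infty$ this contains [1, Theorem 1]. For $a=\infty$, condition (E) is absent from [1], but the statement is false without it. Section 7 gives a counterexample and shows that, under (N), condition (E) is necessary.

### 1.2 Previous work and what is new

For homoscedastic noise the limit was predicted in [4]. It was proved under various assumptions by AMP [5], by leave-one-out analysis [6], and by Gaussian comparison [7].

The only proof of the heteroscedastic theorem that I know is in [1]. It solves (1) by Brouwer's theorem and imports the state evolution of matrix AMP for non-Gaussian designs [2, 3]. It then proves that the iterates converge, using a Hermite expansion, and uses (S6) to pass from the iterates to the estimator.

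General universality theorems do not give the result directly. Those of [8, 9] need stronger moment assumptions and a separate proof that the minimiser is delocalised. That of [10] needs a penalty, a smooth strictly convex loss and a Poincaré inequality.

Our proof for $a<\infty$ consists of three lemmas and a compactness argument (Sections 2–5). It has no iteration, Hessian bound or leave-one-out estimate, and it cites no universality theorem. The new observation is that **the large coordinates of an error vector act as extra independent noise, and extra noise strictly raises the limiting objective.** This follows from the same few lines that prove uniqueness in (1), and it replaces both (S6) and the delocalisation step.

Several ingredients are borrowed:

- Solving fixed-point systems by optimisation in $L^2$ comes from [11, 12].
- Excluding a set defined by Wasserstein distance through Gaussian comparison follows [13].
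- The soft minimum with polynomial approximation in Lemma 3 is an idea of Montanari and Saeed [9].
- Splitting off the large coordinates before a Lindeberg replacement is due to Oymak and Tropp [14].

### 1.3 Notation and tools

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm and $\|\cdot\|$ for the $L^2$ norm. "Eventually" means almost surely for all large $n$, and "w.h.p." means with probability tending to one. Constants $c,C>0$ are deterministic and do not depend on $n$.

We use textbook facts: the Lindeberg–Feller theorem and the inequalities of Hoeffding, McDiarmid and Khintchine. We also use the following comparison of Gordon [15], whose convex half goes back to Stojnic [16].

**Gaussian comparison** [17, Theorem 3]. *Let $\Gamma\in\mathbb R^{n\times p}$, $\mathbf G\in\mathbb R^n$ and $\xi\in\mathbb R^p$ have independent standard normal entries. Let $S$ and $\mathcal U$ be compact, $f$ continuous, and $\Pi$ an orthogonal projection. Put*
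$$P_1=\min_{h\in S}\max_{u\in\mathcal U}\big[u^\top\Gamma\Pi h+f(h,u)\big],\qquad P_2=\min_{h\in S}\max_{u\in\mathcal U}\big[|\Pi h|\,\mathbf G^\top u+|u|\,\xi^\top\Pi h+f(h,u)\big].$$
*Then $\Pr(P_1<z)\le2\Pr(P_2\le z)$ for all $z$. If $S$ and $\mathcal U$ are convex and $f$ is convex–concave, then also $\Pr(P_1>z)\le2\Pr(P_2\ge z)$.*

The statement in [17] has $\Pi=I$. For general $\Pi$, change variables by the invertible matrix $\Pi+\eta I$ and let $\eta\downarrow0$.

## 2. The scalar problem

Let $w\in L^2$ be centred and independent of $(Z,G,\varepsilon)$. This is the extra noise. For $\theta=(m,t)\in\mathbb R\times[0,\infty)$ put $V=Y-w-mZ-tG$ and
$$J_\theta(U)=E[UV]-\frac{t\|U\|}{\sqrt\delta}-\frac{\|U\|^2}2,\qquad \Phi(\theta,w)=\max_{|U|\le a}J_\theta(U).$$
Here $U$ ranges over square-integrable functions of $(Z,G,\varepsilon,w)$. Since $J_\theta$ is continuous and strongly concave, it has a unique maximiser. We record three facts.

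First, if $V\ne0$ then $\|V\|>t/\sqrt\delta$, because $\|V\|\ge t$ and $\delta>1$. A small multiple of a truncation of $V$ then has $J_\theta>0$. So $\Phi>0$ and the maximiser is nonzero. As $Y,w,Z,G$ are orthogonal, $V=0$ only if $Y=w=0$ and $\theta=0$.

Second, at $U\neq0$ the gradient of $J_\theta$ is $V-(1+b)U$, with $b$ as below. So a nonzero $U$ is the maximiser if and only if
$$U=\psi\Big(\frac V{1+b}\Big),\qquad b=\frac t{\sqrt\delta\,\|U\|}. \tag{2}$$
In that case $U=\psi(V-bU)$, and hence $\Phi(\theta,w)=E\rho(V-bU)$.

Third, $J_\theta(U)=J_0(U)-\theta\cdot D(U)$, where
$$D(U)=\big(E[UZ],\ E[UG]+\|U\|/\sqrt\delta\big)$$
is $2$-Lipschitz. If $U$ is the maximiser at $\theta$, strong concavity gives
$$0\le\Phi(\theta+\zeta,w)-\Phi(\theta,w)+\zeta\cdot D(U)\le\max_{r\ge0}\,(2|\zeta|r-r^2/2)=2|\zeta|^2 .$$
Thus $\Phi(\cdot,w)$ is convex and differentiable, with gradient $-D(U)$.

**Lemma 1.** *System (1) has exactly one solution. Put $\theta_*=(m_*,t_*)=(\alpha\nu_*,\tau_*/\sqrt\delta)$ and $\Phi_*=\Phi(\theta_*,0)$. Then*
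$$\Phi(\theta,w)>\Phi_*\quad\text{unless }\theta=\theta_*\text{ and }w=0. \tag{3}$$
*If $Y\neq0$ then $t_*>0$. If $Y=0$ then $\theta_*=0$ and $\Phi_*=0$.*

*Proof. Step 1: rewriting (1).* Take $w=0$, $m=\alpha\nu$ and $t=\tau/\sqrt\delta>0$. The third equation of (1) says that $U$ satisfies (2). Gaussian integration by parts, justified by (S1) and (S2), gives
$$E[UG]=-t\,EU',\qquad E[UZ]=\alpha\,E\big[U'(\sigma'(\alpha Z)\varepsilon-\nu)\big].$$
Since $\|U\|/\sqrt\delta=t/(\delta b)$, the first two equations of (1) then say exactly that $D(U)=0$. So solutions with $\tau>0$ correspond one-to-one to critical points of $\Phi(\cdot,0)$ with $t>0$.

*Step 2: any such critical point $\theta_*$ satisfies (3).* Let $U_*,V_*,b_*$ be the objects in (2) at $(\theta_*,0)$. Since $D(U_*)=0$ and $E[U_*w]=0$, we have $J_\theta(U_*)=\Phi_*$ for all $\theta$ and $w$. Hence $\Phi(\theta,w)\ge\Phi_*$. If equality holds, then $U_*$ is also the maximiser at $(\theta,w)$, and (2) gives
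$$\psi\Big(\frac V{1+b}\Big)=\psi\Big(\frac{V_*}{1+b_*}\Big)\quad\text{a.s.},\qquad b=\frac{b_*t}{t_*}.$$
Fix $(Z,\varepsilon,w)$. As $t_*>0$, the right side lies in $(-a,a)$ on an interval of values of $G$. There neither side is clipped, so the two arguments of $\psi$ are the same affine function of $G$.

Comparing slopes gives $t/(1+b_*t/t_*)=t_*/(1+b_*)$, so $t=t_*$. Comparing intercepts then gives $w=(m_*-m)Z$. By independence, $w=0$ and $m=m_*$.

*Step 3: the case $Y\ne0$.* Since $\delta>1$, a small multiple $\varphi$ of a truncated identity function satisfies $|\varphi|\le a$ and $E[G\varphi(G)]>\|\varphi(G)\|/\sqrt\delta$. Testing with $U=-\varphi((mZ+tG)/|\theta|)$ gives $\Phi(\theta,0)\ge c|\theta|-C$. So $\Phi(\cdot,0)$ has a minimiser.

At $t=0$ the maximiser $U=\psi(Y-mZ)$ is nonzero and independent of $G$, so $\partial_t\Phi=-\|U\|/\sqrt\delta<0$. The minimiser is therefore a critical point with $t>0$, and by Step 2 it is the only one. No solution has $\tau=0$, since that forces $V=0$.

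*Step 4: the case $Y=0$.* The first fact gives (3) with $\theta_*=0$. By Step 2, no solution has $\tau>0$. For $\tau=0$, system (1) reads $\nu=0$ and $b=1/(\delta-1)$. ∎

## 3. Gaussian designs

In Sections 3–5, $a<\infty$. The error $\hat h=(\check\beta-\beta)/\sqrt n$ minimises the convex function
$$L(h)=\frac1n\sum_i\big[\rho(y_i-x_i^\top h)-\rho(y_i)\big].$$
By (S4), $L$ is eventually $C$-Lipschitz. Define
$$d(h)=W_2\Big(\frac1p\sum_j\delta_{(\sqrt n h_j-\nu_*\gamma_j,\ \beta_j,\ \gamma_j)},\ \operatorname{law}(\tau_*G,\bar\beta,\bar\gamma)\Big).$$
Convergence in $W_2$ is convergence against continuous functions of quadratic growth. So we must show that $d(\hat h)\to0$ almost surely. The function $d$ is $\sqrt{n/p}$-Lipschitz. Fix any $R\ge1$ such that, for large $n$, $d(h)\ge1$ whenever $|h|\ge R$.

By (L) and a diagonal argument, there are integers $k=k_n=o(n)$ with
$$E\big[x_{11}^2\,1\{|x_{11}|>\eta\sqrt k\}\big]\to0\qquad\text{for all }\eta>0. \tag{4}$$
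Define the ball and its *flat* part by
$$B=\{h:|h|\le R\},\qquad F=\{h\in B:|h|_\infty\le R/\sqrt k\}.$$
Zeroing the $k$ largest coordinates (in absolute value) of a vector in $B$ gives a vector in $F$.

Put $e=\gamma/|\gamma|$ and $\alpha_n=|\gamma|/\sqrt n\to\alpha$. Convergence in $W_2$ implies uniform integrability of squares. Therefore
$$\text{the }k\text{ largest coordinates of }h_n\text{ have norm }o(1)\quad\text{if }h_n=e\ \text{ or }\ d(h_n)\to0. \tag{5}$$

The Gaussian model with extra noise $w$ has objective
$$L^w(h)=\frac1n\sum_i\big[\rho(Y_i-w_i-g_i^\top h)-\rho(Y_i)\big],\qquad Y_i=\sigma(\alpha Z_i)\varepsilon_i,\quad Z_i=g_i^\top e .$$
Here the $g_i\sim N(0,I_p)$, the copies $w_i$ of $w$, and the $\varepsilon_i$ are all independent. Put $\Lambda=\Phi_*-E\rho(Y)$.

**Lemma 2.** *(i) $\min_FL^0\le\Lambda+o_P(1)$.*

*(ii) Fix $w$ and $\eta>0$. Let $S=B$ if $w\ne0$, and $S=\{h\in B:d(h)\ge\eta\}$ if $w=0$. Then there is $c>0$ such that $\min_SL^w\ge\Lambda+c$ w.h.p.*

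*Proof.* Let $\Pi=I-ee^\top$ and $\theta(h)=(m,t)=(e^\top h,|\Pi h|)$. Bold letters denote vectors of $n$ i.i.d. copies. We have $g_i^\top h=mZ_i+g_i^\top\Pi h$, and $\Pi g_i$ is independent of $(Z_i,Y_i,w_i)$. Write $\rho$ as a maximum and apply the Gaussian comparison conditionally on $(\mathbf Z,\mathbf Y,\mathbf w)$, noting that $F$ is convex. It then suffices to prove both claims with $\Lambda$ replaced by $\Phi_*$ and $L^w$ replaced by
$$A(h)=\frac1n\max_{|u|_\infty\le a}\Big[u^\top(\mathbf Y-\mathbf w-m\mathbf Z-t\mathbf G)-|u|\,\xi^\top\Pi h-\frac{|u|^2}2\Big].$$

Put $\bar\xi=\Pi\xi/|\Pi\xi|$ and $h^\circ=m_*e+t_*\bar\xi$. Since $|\Pi\xi|^2/n\to1/\delta$, we have $|\sqrt n\,h^\circ-\nu_*\gamma-\tau_*\xi|=o_P(\sqrt p)$. So $d(h^\circ)\to0$ in probability, by (S5) and the law of large numbers.

(i) If $Y=0$, take $h=0$. Otherwise put $b_n=t_*|\Pi\xi|/|\mathbf U_*|$, which tends to $b_*$ in probability. Cauchy–Schwarz gives $|u|\,\xi^\top\Pi h^\circ\ge b_n\,u^\top\mathbf U_*$. Hence
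$$A(h^\circ)\le\frac1n\sum_i\rho(V_{*i}-b_nU_{*i})=\Phi_*+o_P(1).$$
By (5), $h^\circ$ is within $o_P(1)$ of $F$. Since $A$ is $O_P(1)$-Lipschitz, (i) follows.

(ii) By compactness, it suffices to treat those $h\in S$ for which $\theta(h)$ lies in a small neighbourhood of a given $\theta_0$. Let $U$ be the maximiser at $(\theta_0,w)$, and take $u=\mathbf U$. The law of large numbers gives, uniformly on $B$,
$$A(h)\ge J_{\theta(h)}(U)+\frac{\|U\|}{\sqrt\delta}\,\Delta-o_P(1),\qquad \Delta:=t-\bar\xi^\top\Pi h\in[0,2t]. \tag{6}$$
The first term is continuous in $\theta(h)$ and equals $\Phi(\theta_0,w)$ at $\theta_0$. So (3) settles every case except $(\theta_0,w)=(\theta_*,0)$.

In that case, w.h.p. every $h\in S$ satisfies
$$\frac\eta{2\sqrt\delta}\le|h-h^\circ|\le|\theta(h)-\theta_*|+|\Pi h-t\bar\xi|=|\theta(h)-\theta_*|+\sqrt{2t\Delta}.$$
So $t\Delta\ge\eta^2/(32\delta)$ once $|\theta(h)-\theta_*|\le\eta/(4\sqrt\delta)$. If $t_*=0$, this is impossible in a small neighbourhood of $\theta_*$. If $t_*>0$, then $\|U\|>0$ and $\Delta\ge\eta^2/(32\delta R)$, so the second term of (6) supplies the gap. ∎

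## 4. Replacing the design

A *cell* is a pair $(s,T)$ in which $s\in B$ has at most $k$ nonzero coordinates and $T\subset F$ is a nonempty compact set of vectors vanishing on the support of $s$. Let $\mu_n(s,T)$ be a median of $\min_{s+T}L$.

**Lemma 3.** *(i) For any deterministic families of $\exp(o(n))$ cells,*
$$\max_{(s,T)}\Big|\min_{s+T}L-\mu_n(s,T)\Big|\to0\quad\text{almost surely.}$$
*(ii) Let $(s_n,T_n)$ be deterministic cells such that $x_1^\top s_n\to w$ in law, possibly along a subsequence. Along that subsequence, $\min_{T_n}L^w-\mu_n(s_n,T_n)\to0$ in probability.*

*Proof.* Fix $M\ge2$. Take a $1/M$-net $\mathcal N\subset T$ with at most $(1+2RM)^p$ points. Define the clipped losses and their soft minimum by
$$\ell_i(h)=\psi_M\big(\rho(y_i-x_i^\top s-x_i^\top h)-\rho(y_i)\big),\qquad f=-\frac1{Mn}\log\sum_{h\in\mathcal N}\exp\Big(-M\sum_i\ell_i(h)\Big).$$
Clipping changes the $i$th loss by at most $a^2(x_i^\top(s+h))^2/M$. On the event $\|X\|_{\rm op}\le C\sqrt n$, clipping and passing to the net therefore each cost $O(1/M)$. The soft minimum costs at most $\log(\#\mathcal N)/(Mn)$. So eventually, for all cells at once,
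$$\Big|f-\min_{s+T}L\Big|\le\frac{C\log M}M . \tag{7}$$
Changing one observation changes $f$ by at most $2M/n$. McDiarmid's inequality gives
$$\Pr\big(|f-Ef|>1/M\big)\le2\exp\big(-n/(2M^4)\big). \tag{8}$$
By (7) and (8), $|\mu_n-Ef|\le C(\log M)/M$ for large $n$, uniformly over cells. A union bound, the Borel–Cantelli lemma and $M\to\infty$ now prove (i).

Define $\ell^w_i$ and $f^w$ from $L^w$ in the same way, with the same net. The bounds (7) and (8) hold for $f^w$ and $\min_TL^w$, the former w.h.p. For (ii), it therefore suffices to show that $Ef-Ef^w\to0$ for each fixed $M$.

Replace the observations by independent observations from the Gaussian model, one at a time. At step $i$, let $\pi$ be the probability measure on $\mathcal N$ proportional to the product of the exponential factors of the other $n-1$ observations. It is independent of both versions of observation $i$. The step changes the soft minimum by $(\log Q-\log Q^w)/(Mn)$, where
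$$Q=\int\exp(-M\ell_i)\,d\pi,\qquad Q^w=\int\exp(-M\ell^w_i)\,d\pi .$$
So it suffices that $E\log Q-E\log Q^w\to0$ uniformly over deterministic $\pi$.

Both variables lie in $[\exp(-M^2),\exp(M^2)]$, where the logarithm is a uniform limit of polynomials. Expanding the $q$th power of each integral, we need only show that
$$E\prod_{l=1}^q\exp(-M\ell_1(h_l))-E\prod_{l=1}^q\exp(-M\ell_1^w(h_l))\to0 \tag{9}$$
for each fixed $q$ and all sequences $h_1,\dots,h_q\in T_n$. The two products are the same bounded continuous function, evaluated respectively at
$$(\alpha_nx_1^\top e,\ x_1^\top h_1,\dots,x_1^\top h_q,\ x_1^\top s_n,\ \varepsilon_1)\quad\text{and}\quad(\alpha g_1^\top e,\ g_1^\top h_1,\dots,g_1^\top h_q,\ w_1,\ \varepsilon_1).$$

We may pass to a subsequence on which the Gram matrix of $e,h_1,\dots,h_q$ converges. Obtain $e'$ from $e$ by zeroing its $k$ largest coordinates and those in the support of $s_n$. By (5), $|e-e'|\to0$.

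The vectors $e',h_1,\dots,h_q$ are flat. By (4) and the Lindeberg–Feller theorem, their inner products with $x_1$ are asymptotically jointly Gaussian. These inner products are independent of $(x_1^\top s_n,\varepsilon_1)$, because the supports are disjoint. The two displayed vectors thus have the same limit law, which proves (9). ∎

## 5. Proof of the theorem for $a<\infty$

**Proposition 4.** *For each $\eta>0$ there is $c>0$ such that, eventually,*
$$L(h)\ge\min_FL+c\qquad\text{for all }h\in F\text{ with }d(h)\ge\eta.$$
*Under (N), the same holds for all $h\in B$ with $d(h)\ge\eta$.*

*Proof.* Lemmas 2 and 3 with $s=0$ give, almost surely,
$$\limsup_n\min_FL\le\Lambda,\qquad \liminf_n\min_{F\cap\{d\ge\eta\}}L\ge\Lambda+c.$$
This proves the first claim.

Now assume (N). For each set of $k$ coordinates, take a $(k/n)$-net of the vectors in $B$ supported on that set. Together these nets can be chosen to have at most
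$$\binom pk(1+2Rn/k)^k=\exp(o(n))$$
points. For each such point $s$ put
$$T_s=\{h\in F:\ h=0\text{ on the support of }s,\ \ d(s+h)\ge\eta/2\},$$
and discard $s$ if $T_s$ is empty. Rounding the $k$ largest coordinates shows that, for large $n$, each $h\in B$ with $d(h)\ge\eta$ is within $k/n$ of some $s+T_s$. By Lemma 3(i), it suffices to prove
$$\liminf_n\ \min_s\ \mu_n(s,T_s)>\Lambda .$$

Choose a subsequence and points $s_n$ that attain this lower limit. Since $E(x_1^\top s_n)^2\le R^2$, we may assume that $x_1^\top s_n\to w$ in law, where $w\in L^2$ is centred and $E|x_1^\top s_n|\to E|w|$.

If $w\ne0$, Lemmas 2(ii) and 3(ii) give the claim.

Suppose $w=0$. Symmetrisation, Khintchine's inequality and Jensen's inequality give, for every $s$,
$$E|x_1^\top s|\ge c\,E\Big(\sum_js_j^2x_{1j}^2\Big)^{1/2}\ge c\,|s|\,E|x_{11}|. \tag{10}$$
So (N) forces $|s_n|\to0$. Then $d\ge\eta/4$ on $T_{s_n}$ for large $n$, and the same two lemmas give the claim. ∎

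*Proof of the theorem for $a<\infty$.* We first check that (S6) implies (N). Take $v=(r_0\sqrt p,0,\dots,0)$ in (S6). Since $|\psi|\le a$, eventually
$$c\,r_0^2\,p\le2ar_0\sqrt{p/n}\,\sum_i|x_{i1}| .$$
Divide by $n$ and apply Fatou's lemma to obtain (N).

Let $0<\eta\le1$, and let $h_0$ minimise $L$ on $F$. By convexity, $L\le L(h_0)$ on the segment from $h_0$ to any global minimiser $\hat h$. By Proposition 4, this segment eventually misses $\{h\in B:d(h)\ge\eta\}$. That set contains the sphere $|h|=R$. Hence $\hat h\in B$ and $d(\hat h)<\eta$. ∎

## 6. Least squares

Now let $a=\infty$ and assume (E). We compare least squares with Huber regression at large integer thresholds $a$. Write $L_a,d_a,\Phi_a,\theta_a$ for $L,d,\Phi,\theta_*$ at threshold $a$.

The continuous convex functions $\Phi_a(\cdot,0)$ increase to $\Phi_\infty(\cdot,0)$, because bounded variables are dense in $L^2$. By Dini's theorem the convergence is locally uniform. The limit has a unique minimiser, so $\theta_a\to\theta_\infty$. In particular, one large $R$ serves for all $a$.

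Apply Proposition 4 with threshold $1$ and zero noise, in which case $d(h)\ge|h|$. For each $\eta>0$, eventually
$$\frac1n\sum_i\rho_1(x_i^\top h)\ge c(\eta)>0\qquad\text{for all }h\in F\text{ with }|h|\ge\eta. \tag{11}$$
Under (N) this also holds on $B$, so eventually $X^\top X\succeq cnI$. Under (S6), that matrix inequality is the assumption itself. In both cases $X^+=(X^\top X)^{-1}X^\top$ satisfies $\|X^+\|_{\rm op}\le C/\sqrt n$. The error is $\hat h=X^+y$ and the residual is $r=(I-XX^+)y$. By (E), we may take $R$ so large that eventually $\hat h\in B$.

**Step 1: a tail bound.** Let $H$ be a matrix determined by $X$, with at most $n$ rows and eventually $\|H\|_{\rm op}\le C$. We claim that, almost surely,
$$\limsup_n\frac{|Hy-\psi_a(Hy)|}{\sqrt n}\le\omega(a) \tag{12}$$
for some deterministic $\omega(a)$ that tends to $0$ as $a\to\infty$.

Put $y_i'=\psi_K(y_i)-E[\psi_K(y_i)\mid x_i]$ and $\lambda_K^2=EY^2-E\psi_K(Y)^2$. By Hoeffding's inequality and the central limit theorem of Section 4, averages of bounded continuous functions of $(\alpha_nx_i^\top e,\varepsilon_i)$ converge almost surely to their Gaussian expectations.

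Now use (E), the inequality $(z-\psi_K(z))^2\le z^2-\psi_K(z)^2$, and $E[Y\mid Z]=0$. They give
$$\limsup_n\frac{|y-y'|}{\sqrt n}\le\lambda_K+\big\|E[\psi_K(Y)\mid Z]\big\|\le2\lambda_K .$$

The function $N(z)=|Hz-\psi_a(Hz)|$ is the distance from $Hz$ to a cube, so it is convex and $C$-Lipschitz. Given $X$, the $y'_i$ are independent, centred and bounded by $2K$. Hence
$$E[N(y')^2\mid X]\le a^{-2}\sum_jE[(Hy')_j^4\mid X]\le CK^4n/a^2 .$$
A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $u$ with probability at most $\exp(-u^2/2)$ [18, Theorem 6.10]. Applying this conditionally on $X$ gives $\limsup N(y)/\sqrt n\le C(\lambda_K+K^2/a)$ almost surely. The choice $K=a^{1/3}$ proves (12).

**Step 2: comparison.** By (12) with $H=\sqrt n\,X^+$, the $k$ largest coordinates of $\hat h$ have norm at most $a\sqrt{k/n}+\omega(a)+o(1)$, for every $a$. So $\hat h$ is within $o(1)$ of $F$.

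Let $h_a$ minimise $L_a$ on $F$. Then $L_a(h_a)\le L_a(\hat h)+o(1)$, and $d_a(h_a)\to0$ by Proposition 4.

For real $u,z$ we have
$$\rho_1(z)\le\rho_a(u-z)-\rho_a(u)+uz+(|u|-a+2)_+\,|z| .$$
For $|u|\le a-1$, this follows by comparing second derivatives in $z$. Otherwise it follows from convexity of $\rho_a$, together with $\rho_1(z)\le|z|$ and $|u-\psi_a(u)|=(|u|-a)_+$.

Put $v=h_a-\hat h$ and average this inequality over $(u,z)=(r_i,x_i^\top v)$. Using $X^\top r=0$, Cauchy–Schwarz, and (12) with $H=I-XX^+$, we get
$$\limsup_n\frac1n\sum_i\rho_1(x_i^\top v)\le C\,\omega(a-2).$$
The same bound holds for $v/2$, which is within $o(1)$ of $F$. So (11) shows that $\limsup_n|h_a-\hat h|\to0$ as $a\to\infty$. Finally,
$$d_\infty(\hat h)\le d_a(h_a)+C|h_a-\hat h|+C|\theta_a-\theta_\infty| .$$
Let $n\to\infty$ and then $a\to\infty$. This completes the proof of the theorem. ∎

## 7. Conditions (L) and (E) cannot be dropped

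This section is not part of the proof of the theorem.

**Condition (L).** Let each entry be an $N(0,1/2)$ variable plus an independent symmetric variable that equals $\pm n^2/\sqrt2$ with total probability $n^{-4}$ and is otherwise zero. The variance is $1$, but eventually none of the rare values occurs. Take $\sigma\equiv1$, Gaussian errors and $a=\infty$. All the other hypotheses hold, yet the error is $\sqrt2$ times too large.

**Proposition 5.** *Let $a=\infty$, and assume (S1), (S2), (S4), (S5) and (N). Then the conclusion of the theorem implies (E).*

*Proof.* Put $\bar y=\psi_{K_n}(y)$ and $z=y-\bar y$. If $K_n\to\infty$ slowly enough, the central limit theorem and Hoeffding's inequality give $|\bar y|^2/n\to EY^2$ almost surely. They also show that $z$ eventually has at most $k'$ nonzero entries, for a deterministic $k'=o(n)$.

Replacing $y$ by $\bar y$ leaves $\psi_K(y)$ unchanged for large $n$. For finite $a$, it changes $L_a$ by $o(1)$ uniformly on $B$. So Section 6 applies to $\bar y$, and $d(X^+\bar y)\to0$. If also $d(X^+y)\to0$, then
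$$o(1)=|X^+y|^2-|X^+\bar y|^2=|X^+z|^2+2\langle X^+\bar y,X^+z\rangle .$$
The last term is $o(|z|/\sqrt n)$, by the sparsity of $z$ and (12) for $\bar y$ with $H=n(X^+)^\top X^+$.

For a fixed unit vector $u$, the coordinates of $X^\top u$ are i.i.d. with second moment $1$. By (10), their first absolute moment is at least $c$. Truncation and Hoeffding's inequality give $|X^\top u|\ge c\sqrt n$ with probability at least $1-\exp(-cn)$. A net of size $\exp(o(n))$ extends this to all $k'$-sparse unit vectors. Hence $|X^+z|\ge c|z|/\sqrt n$ eventually. It follows that $|z|=o(\sqrt n)$, which gives (E). ∎

**Condition (E) can fail under the hypotheses of [1].** Take $a=\infty$, $\sigma=\exp$ and $\varepsilon=\pm1$. Let the entries be symmetric with $\Pr(|x_{11}|>u)=\exp(-cu^{1/4})$, where $c$ makes the variance $1$. All moments are finite, so the extreme eigenvalues of $X^\top X/n$ tend to $(1\pm\delta^{-1/2})^2$ almost surely [19]. Thus (S4) holds, and (S6) holds at every point.

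Take signals satisfying (S5) and reset $\gamma_1=\sqrt n/\log n$, which preserves (S5). The row with the largest $x_{i1}$ has $x_{i1}\ge c\log^4n$ w.h.p. Its other entries contribute $O_P(1)$ to $x_i^\top\gamma/\sqrt n$. So $|y_i|\ge n$ w.h.p., and (E) fails. By Proposition 5, the conclusion of [1, Theorem 1] fails too. The state-evolution theorem used in [1] assumes a score that is Lipschitz in $x_i^\top\gamma/\sqrt n$ [2, Assumption (A2)], which excludes this example.
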